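\documentclass[12pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\EE}{\mathbb{E}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Density estimates for vortices]{Density estimates for Ginzburg--Landau vortices\\ without monotonicity formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q56, 35J50, 49Q20, 35B25.}
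\keywords{Ginzburg--Landau vortices, clearing-out, quasiminima, anisotropic energies, degenerate potentials.}

\begin{abstract}
We study complex-valued $Q$-minima of energies of Ginzburg--Landau type, in any dimension. The gradient term may be anisotropic, the coefficients may be only measurable, and the potential may be degenerate.

We prove that a vortex core at the origin forces an energy of order at least $R^{n-2}\log R$ in large balls $B_R$. This yields a Liouville theorem, and the convergence of the cores in the Hausdorff distance to the support of the limit vorticity.

For $n\ge3$, the known proofs of this estimate rely on a monotonicity formula, which is not available here. The result appears to be new even for minimizers with the usual quartic potential and constant anisotropic coefficients. A companion estimate applies to the Landau--de Gennes energy with unequal elastic constants.
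\end{abstract}

\maketitle

\section{Introduction}

In the Ginzburg--Landau theory of superconductors and superfluids, the state of a sample $\Omega\subset\R^n$ is a function $u:\Omega\to\R^2\simeq\mathbb C$, and the states of least energy have modulus one. The simplest energy is
\begin{equation}\label{GL}
\int_\Omega |\nabla u|^2+(1-|u|^2)^2\,dx .
\end{equation}
A map that winds around the unit circle must vanish on a set of codimension two, the vortex set. A straight vortex has energy of order $R^{n-2}\log R$ in a ball of large radius $R$. A basic problem is to describe the vortex set on large scales.
\medskip

Two kinds of results address this problem. The first belongs to $\Gamma$-convergence. After rescaling, the Jacobians of maps with logarithmic energy converge to a rectifiable current of codimension two \cite{JS,ABO}. This convergence is weak, and it does not locate the zeros of $u$.

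The second kind is a density estimate, known in this context as clearing-out, $\eta$-compactness or $\eta$-ellipticity. It states that, for some $\eta>0$ and all large $R$,
\begin{equation}\label{ETA}
\int_{B_R} |\nabla u|^2+(1-|u|^2)^2\,dx\le\eta R^{n-2}\log R\qquad\text{implies}\qquad |u(0)|\ge\tfrac12 .
\end{equation}
Estimates of this type were proved for minimizers by Rivi\`ere \cite{R} when $n=3$ and by Lin and Rivi\`ere \cite{LR} in all dimensions. Bethuel, Brezis and Orlandi \cite{BBO} treated critical points. Sandier and Shafrir \cite{SS} found the sharp constant for minimizers in $\R^3$.
\medskip

The two kinds of results are not equally robust. The compactness of the Jacobians depends only on the size of the energy. In contrast, the proofs of \eqref{ETA} that we know for $n\ge3$ use the monotonicity in $r$ of $r^{2-n}$ times the energy in $B_r$, which is tied to the Dirichlet integral. No such formula is available for the anisotropic energy
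\begin{equation}\label{ANI}
\int_\Omega \mathcal Q(\nabla u)+(1-|u|^2)^2\,dx,
\end{equation}
where $\mathcal Q$ is a positive definite quadratic form on $2\times n$ matrices. Nor is there one for
\begin{equation}\label{PIN}
\int_\Omega \sum_{i=1}^2 A(x)\nabla u^i\cdot\nabla u^i+p(x)(1-|u|^2)^2\,dx,
\end{equation}
where the symmetric matrix $A$ and the function $p$ are measurable and lie between two positive constants. Models of pinning by impurities reduce to \eqref{PIN} by the substitution in \cite{LM}. As far as we know, it has remained open whether the analogue of \eqref{ETA} holds for minimizers of either energy when $n\ge3$.

The closest results are the following. Contreras and Lamy \cite{CL} proved regularity for minimizers of anisotropic energies when the energy in $B_R$ is at most $\eta R^{n-2}$, a regime far below the cost of a vortex. Canevari \cite{Can}, and Canevari, Fu and Wang \cite{CFW} in higher dimensions, reached the logarithmic regime for bounded minimizers of isotropic energies with other vacuum manifolds. D\'iaz-Vera, Rom\'an and Yamamoto \cite{DRY} proved a clearing-out theorem for a pinned model in dimension three by means of an approximate monotonicity formula.
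\medskip

The theory of scalar phase transitions has no such limitation. The density estimates of Caffarelli and C\'ordoba \cite{CC} come from energy comparison, and they extend to $Q$-minima \cite{FV}. Dipierro, Farina and Valdinoci \cite{DFV} extended them to wells vanishing to an order $m>2$. Their idea is to compare with a barrier of algebraic decay whose gradient energy is controlled by its potential energy. The cost of the barrier is then paid by the solution, except for a tail which tends to zero if $m$ is subcritical.

The purpose of this paper is to carry that idea to codimension two, and so to prove the density estimate for vortices of arbitrary $Q$-minima.
\medskip

Let $n\ge2$, $m\ge2$ and $W(z):=|1-|z|^2|^m$ for $z\in\R^2$. We consider
$$ \cE_\Omega(u):=\int_\Omega E\big(x,u(x),\nabla u(x)\big)\,dx,$$
where $E$ is a Borel function such that, for some $0<\lambda\le\Lambda$,
\begin{equation}\label{STR}
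\lambda\big(|\xi|^2+W(z)\big)\le E(x,z,\xi)\le\Lambda\big(|\xi|^2+W(z)\big).
\end{equation}
Given $Q\ge1$, a map $u\in W^{1,2}_{\rm loc}(\Omega,\R^2)$ is a \emph{$Q$-minimum} in $\Omega$ if, for every open $\Omega'\Subset\Omega$, the energy $\cE_{\Omega'}(u)$ is finite and
$$ \cE_{\Omega'}(u)\le Q\,\cE_{\Omega'}(v)\qquad\text{whenever }v-u\in W^{1,2}_0(\Omega',\R^2).$$
We do not assume that $u$ is bounded or continuous. Constants depending only on $n$, $m$, $\lambda$, $\Lambda$ and $Q$ are called \emph{structural}. We set
$$ \beta:=\frac2{m-2}\quad\text{if }m>2,\qquad\qquad \beta:=n\quad\text{if }m=2 .$$
Our main result is the following.

\begin{theorem}\label{DENS}
There are structural constants $\eta,\gamma,C>0$ with the following properties. Let $u$ be a $Q$-minimum in $B_R$, with $R\ge2$.

{\rm(i)} If $\cE_{B_R}(u)\le\eta R^{n-2}\log R$, then for every $r\in[1,R]$
\begin{equation}\label{DEC}
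\cE_{B_r}(u)\le C\Big(\frac rR\Big)^{n-2+\gamma}\cE_{B_R}(u)+C\,r^{n-2-2\beta}.
\end{equation}

{\rm(ii)} Assume that
\begin{equation}\label{SUB}
(n-2)\,m<2n
\end{equation}
and that $\cE_{B_1}(u)\ge c_o>0$. Then there is $\hat R$, depending only on $c_o$ and on the structural constants, such that if $R\ge\hat R$ then
\begin{equation}\label{LOW}
\cE_{B_R}(u)>\eta\,R^{n-2}\log R .
\end{equation}
\end{theorem}

\begin{remark}
The hypothesis $\cE_{B_1}(u)\ge c_o$ holds if $|u|\le1/2$ on a fixed portion of $B_1$. If $u$ has a given modulus of continuity, it holds as soon as $|u(0)|<1/2$, and we recover \eqref{ETA}. See Remark~\ref{REG} for the energies \eqref{ANI} and \eqref{PIN}.
\end{remark}

\begin{remark}
Condition \eqref{SUB} is equivalent to $2\beta>n-2$. It holds in all dimensions for the usual potential $m=2$, and it reads $m<6$ when $n=3$. For $m>2$ it is the condition of \cite{DFV} with $p=2$. For scalar minimizers that condition was removed by Savin and Zhang \cite{SZ}. Here, without \eqref{SUB}, we prove only \eqref{DEC}.
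\end{remark}

\begin{remark}
The straight vortex shows that the order of growth in \eqref{LOW} is optimal. Our constant $\eta$ is not explicit. We do not treat general critical points or magnetic fields.
\end{remark}

A first consequence is a Liouville theorem.

\begin{corollary}\label{LIOU}
Assume \eqref{SUB}, and let $u$ be a $Q$-minimum in $\R^n$ with
$$\liminf_{R\to+\infty}\frac{\cE_{B_R}(u)}{R^{n-2}\log R}<\eta .$$
Then $u$ is a constant of modulus one.
\end{corollary}

A second consequence is the convergence of the vortex cores. For an infinitesimal sequence of $\e$'s, let
$$\cE^\e_\Omega(v):=\frac1{\e^2}\int_\Omega E_\e(x,v,\e\nabla v)\,dx,$$
where the integrands $E_\e$ satisfy \eqref{STR} with the same constants. In particular, the coefficients may oscillate at any scale. We identify the Jacobian $Ju:=du^1\wedge du^2$ with an $(n-2)$-current by Hodge duality.

\begin{corollary}\label{HAUS}
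Assume \eqref{SUB}. Let $\Omega$ be a bounded Lipschitz domain, and let $u_\e$ be $Q$-minima of $\cE^\e$ in $\Omega$ with $\sup_\e\cE^\e_\Omega(u_\e)/|\log\e|<+\infty$. Along a subsequence, $Ju_\e\to\pi M$ in the sense of distributions, where $M$ is an integer rectifiable current of finite mass. Its support $\Sigma$ in $\Omega$ is countably $(n-2)$-rectifiable, $\cH^{n-2}(\Sigma)<+\infty$, and
\begin{equation}\label{CLEAR}
\lim_{\e\to0}\ \sup_{x\in H}\ \e^{2-n}\cE^\e_{B_\e(x)}(u_\e)=0\qquad\text{for every compact }H\subset\Omega\setminus\Sigma .
\end{equation}

Suppose moreover that the $u_\e$ are continuous and that for each $t>0$ there is $c_t>0$ such that, whenever $B_\e(x)\subset\Omega$,
\begin{equation}\label{CORE}
\big||u_\e(x)|-1\big|\ge t\qquad\text{implies}\qquad \e^{2-n}\cE^\e_{B_\e(x)}(u_\e)\ge c_t .
\end{equation}
Then $|u_\e|\to1$ locally uniformly in $\Omega\setminus\Sigma$. For every $\Theta\in(0,1)$, the sets $\{|u_\e|\le\Theta\}$ converge to $\Sigma$ in the Hausdorff distance, locally in $\Omega$.
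\end{corollary}

The existence of $M$ is known \cite{JS,ABO}. What is new is the description of its support.

\begin{remark}\label{REG}
Condition \eqref{CORE} holds if the maps $u_\e(\e\,\cdot)$ have a common modulus of continuity, for instance if $\e\nabla u_\e$ is uniformly bounded. For minimizers of \eqref{PIN} with $|u|\le1$, this is the De Giorgi--Nash theorem applied to each component. For uniformly bounded minimizers of \eqref{ANI}, it follows from linear elliptic estimates.

When $n=3$, \eqref{CORE} holds for all minimizers of \eqref{ANI}. Indeed, an energy bound in $B_1$ bounds the cubic nonlinearity in $L^2(B_1)$, and hence bounds $u$ in $W^{2,2}(B_{1/2})\subset C^{0,1/2}$.
\end{remark}

The method also applies to other vacuum manifolds. Let $\cN\subset\R^N$ be a smooth, compact, connected submanifold without boundary. Let now $W:\R^N\to[0,+\infty)$ be continuous, comparable to ${\rm dist}(\cdot,\cN)^m$ near $\cN$, and bounded away from zero outside each neighborhood of $\cN$.

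\begin{theorem}\label{MANI}
Suppose that $\pi_1(\cN)$ is finite and that \eqref{STR} holds with this $W$. There are $\eta,C>0$, depending only on $\cN$, $W$ and the structural constants, such that every $Q$-minimum $u$ in $B_R$, with $R\ge2$ and $\cE_{B_R}(u)\le\eta R^{n-2}\log R$, satisfies
$$\cE_{B_{R/2}}(u)\le C R^{n-2}.$$
\end{theorem}

This is the form of clearing-out found in \cite{Can} and \cite[Proposition 4.1]{CFW}, now without isotropy, exact minimality or an $L^\infty$ bound. With $\cN=\R P^2$, it covers the nematic Landau--de Gennes energy with any positive definite quadratic elastic term.
\medskip

The proof of Theorem~\ref{DENS} has three steps. We first choose a grid of mesh proportional to $R$ which encloses no vorticity, so that $u$ has a real-valued phase on its edges. We then build competitors on this grid, using the barrier of \cite{DFV} to bring the modulus back to one. Finally, we show that as the grid is refined the phase converges to a quasiminimum of the Dirichlet integral. This limit is \emph{scalar}, so De Giorgi's theorem applies to it and replaces the monotonicity formula.

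Several ingredients are classical. The extension over the faces of a grid and the proof of decay by compactness come from harmonic maps \cite{Lu}, and were used for energies of Ginzburg--Landau type in \cite{Can,CL}. Degrees on generic grids are used in \cite{ABO}. Lemma~\ref{DEG} is a rough form of the lower bounds of Jerrard \cite{J} and Sandier \cite{S}.

Section~\ref{S2} proves Theorem~\ref{DENS}. Sections~\ref{S3} and~\ref{S4} deduce the two corollaries, and Section~\ref{S5} proves Theorem~\ref{MANI}.

\section{Proof of Theorem~\ref{DENS}}\label{S2}

We write
$$e(u):=|\nabla u|^2+W(u),\qquad \cF(u,A):=\int_A e(u)\,dx,\qquad D(r):=r^{2-n}\cF(u,B_r).$$
By \eqref{STR}, $u$ is a $(Q\Lambda/\lambda)$-minimum of $\cF$, and it suffices to prove the theorem for $\cF$. We may assume that $G:=\cF(u,B_R)$ is finite. The letter $C$ denotes structural constants, while $C_L$ may also depend on the integer $L$ introduced below.

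\subsection{Choice of the grid}
Given an integer $L\ge2$, set
$$\ell:=\frac R{4\sqrt n},\qquad s:=\frac\ell L .$$
We divide $[-\ell,\ell]^n$ into $(2L)^n$ closed cubes of side $s$, called \emph{cells}. A \emph{$k$-face} is a closed $k$-dimensional face of a cell, for $0\le k\le n$. Faces of dimension $0$ and $1$ are vertices and edges. For a cell $q$, the concentric cube $3q$ of side $3s$ lies in $B_{R/2}$.

We need the energy on the faces of \emph{each} cell to be controlled by the energy near that cell. To achieve this, we move the vertices independently at random. For $p\in s\Z^n$, let $\xi_p$ be independent and uniformly distributed in the ball $B_{s/(4\sqrt n)}$. Let $\Phi$ be the identity plus the piecewise multilinear interpolation of the $\xi_p$. Then $|\Phi-{\rm id}|\le s/4$ and ${\rm Lip}(\Phi-{\rm id})\le1/2$. Thus $\Phi$ is a homeomorphism of $\R^n$, and both $\Phi$ and $\Phi^{-1}$ are $2$-Lipschitz.

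Fix a Borel representative of $u$ and set $v:=u\circ\Phi$. On a face, $e(v)$ is computed with the tangential gradient. For a cell $q$, let
$$\hat\cF(q):=\sum_{k=1}^n s^{n-k}\sum_{F\ k\text{-face of }q}\ \int_F e(v)\,d\cH^k .$$

\begin{lemma}\label{GRID}
There is $C_*=C_*(n)$ such that, with probability at least $p_L:=(1-3^{-n})^{(2L)^n}$, the following hold.
\begin{itemize}
\item[(a)] The restriction of $v$ to each face of positive dimension is in $W^{1,2}$, and its traces on the faces of its boundary are the restrictions of $v$ to them.
\item[(b)] $\hat\cF(q)\le C_*\,\cF(u,3q)$ for every cell $q$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a point $x$ in a cell $q$. One of the $2^n$ interpolation weights at $x$ is at least $2^{-n}$. Hence the law of $\Phi(x)$, which is supported in $3q$, has density at most $Cs^{-n}$. For every Borel $f\ge0$ and every $k$-face $F$ of $q$, the expectation therefore satisfies
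\begin{equation}\label{EXP}
\EE\int_F f\circ\Phi\,d\cH^k\le Cs^{k-n}\int_{3q}f\,dx .
\end{equation}
Choose smooth maps $u_j$ with $\sum_j\|u_j-u\|^2_{W^{1,2}(B_{R/2})}<+\infty$. By \eqref{EXP}, almost surely $u_j\circ\Phi\to v$ and $(\nabla u_j)\circ\Phi\to(\nabla u)\circ\Phi$ in $L^2(F)$ for every face $F$. So (a) holds almost surely, and so does the chain rule on each face.

Using \eqref{EXP} again, $\EE\,\hat\cF(q)\le C(n)\cF(u,3q)$. If $C_*$ is large, the event that (b) fails for a given $q$ has probability at most $3^{-n-1}$. This event depends only on the $\xi_p$ at the vertices of $q$. It is thus independent of the family of events attached to the cells disjoint from $q$, and at most $3^n-1$ other cells meet $q$.

The Lov\'asz Local Lemma \cite[Lemma 5.1.1]{AS} states that if each of $J$ events has probability at most $y(1-y)^{d}$, and each is independent of the family of all the others except at most $d$, then none occurs with probability at least $(1-y)^J$. We apply it with $y=3^{-n}$ and $d=3^n-1$, noting that $(1-y)^d\ge1/3$.
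\end{proof}

We call $\Phi$ \emph{good} if (a) and (b) hold. We call it \emph{vortex-free} if it is good, $||v|-1|\le1/2$ on all edges, and $v$ has degree zero on the boundary of each $2$-face. These boundaries generate the cycles of the graph formed by the edges. So, if $\Phi$ is vortex-free, on the union of the edges we can write
\begin{equation}\label{LIFT}
v=(1+\rho)e^{i\theta},\qquad |\rho|\le\tfrac12,\qquad |\rho'|^2+|\theta'|^2+|\rho|^m\le C\,e(v),
\end{equation}
with $\rho$ and $\theta$ continuous and real-valued.

\subsection{Vanishing of the degrees}
We first note that there is $c_m>0$ such that, on a segment $I$ of length at least $1$,
\begin{equation}\label{SEG}
\int_I e(v)\le c_m\qquad\text{implies}\qquad \big||v|-1\big|<\tfrac12\ \text{ on }I .
\end{equation}
Indeed, consider a unit subsegment containing a point where $||v|-1|\ge1/2$. On it, either $v$ oscillates by at least $1/4$, or $W(v)\ge4^{-m}$ everywhere.

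\begin{lemma}\label{DEG}
There is $s_0=s_0(m)\ge1$ with the following property. Let $s\ge s_0$ and $F=[0,s]^2$. Let $v\in W^{1,2}(F,\R^2)$ have trace in $W^{1,2}(\partial F)$, and suppose that
$$X:=\int_F e(v)+s\int_{\partial F}e(v)\le\frac{\log s}{50}.$$
Then $||v|-1|<1/2$ on $\partial F$, and $v$ has degree zero on $\partial F$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{SEG}. Suppose that the degree is not zero. Fix $t\in[s^{1/3},s^{2/3}]$ and let $y$ be uniformly distributed in $[0,t)^2$. Let $\Gamma$ be the part in $F$ of the lines $\{x_i\in y_i+t\Z\}$, $i=1,2$. For $f\ge0$ we have $\EE\int_\Gamma f=\frac2t\int_Ff$.

Almost surely, $v$ is continuous on $\Gamma\cup\partial F$ and of class $W^{1,2}$ on each of its segments. With probability at least $1/2$ we also have $\int_\Gamma e(v)\le4X/t$. In that case $|v|>1/2$ on $\Gamma$ by \eqref{SEG}, if $s_0$ is large. Since degrees add, $v$ then has nonzero degree on the boundary of one of the rectangles cut out by $\Gamma$.

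This boundary has length at most $4t$, and its image under $v$ has length at least $\pi$. Its part on $\partial F$ contributes at most $(4tX/s)^{1/2}\le1$ to the latter length. The part on $\Gamma$ where $|\nabla v|\le1/(4t)$ contributes at most $1$. Hence $\int_{\Gamma\cap\{|\nabla v|>1/(4t)\}}|\nabla v|\ge1$ with probability at least $1/2$. Taking expectations,
$$\int_{F\cap\{|\nabla v|>1/(4t)\}}|\nabla v|\,dx\ge\frac t4 .$$
We divide by $t^2$ and integrate over $t\in[s^{1/3},s^{2/3}]$. This gives $4\int_F|\nabla v|^2\ge\frac1{12}\log s$, contrary to the bound on $X$.
\end{proof}

\subsection{The barrier and the competitors}
Following \cite{DFV}, we use the barrier
$$b(t):=(1+t)^{-\beta},\qquad\text{which satisfies}\qquad |b'|^2=\beta^2b^{2+2/\beta}\le\beta^2\,b^m\quad\text{for }t\ge0.$$
Let $\kappa$ be equal to $1$ on $[0,1/8]$, equal to $0$ on $[1/4,+\infty)$, and affine in between. Given a Sobolev function $\rho$ with $|\rho|\le1/2$ and a $1$-Lipschitz function $d\ge0$, we define
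$$\rho^{[d]}:=\kappa\Big(\frac ds\Big)\,\min\Big\{1,\frac{b(d)}{|\rho|}\Big\}\,\rho .$$
Then $\rho^{[d]}=\rho$ where $d=0$, and $\rho^{[d]}=0$ where $d\ge s/4$. Where the truncation is active we have $b(d)\le|\rho|$, and so $|b'(d)|^2\le\beta^2|\rho|^m$. Where $\kappa'(d/s)\ne0$, the truncated function has size at most $b(s/8)\le Cs^{-\beta}$. Therefore
\begin{equation}\label{BAR}
|\nabla\rho^{[d]}|^2+|\rho^{[d]}|^m\le C\big(|\nabla\rho|^2+|\rho|^m+s^{-2-2\beta}\big).
\end{equation}

Let $\cU$ be a family of cells which do not meet the boundary of $[-\ell,\ell]^n$, and let $U$ be their union. A face is \emph{outer} if it is a face of a cell not in $\cU$. Let $\partial\cU$ be the family of cells in $\cU$ having an outer vertex. For a function $\psi$ on the vertices, $\delta_a\psi$ denotes its increment along the edge $a$.

\begin{lemma}\label{COMP}
Let $\Phi$ be vortex-free and let $\theta$ be as in \eqref{LIFT}. Let $\psi$ be a real function on the vertices which equals $\theta$ at the outer vertices. Then
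\begin{equation}\label{COMPE}
\cF\big(u,\Phi(U)\big)\le C\Big(s^{n-2}\sum_{\text{\rm edges }a\subset U}|\delta_a\psi|^2+\sum_{q\in\partial\cU}\hat\cF(q)+L^ns^{n-2-2\beta}\Big).
\end{equation}
\end{lemma}

\begin{proof}
We construct a map $\tilde v$ equal to $v$ on all outer faces. On the remaining faces we proceed by increasing dimension.

\emph{Edges.} On an outer edge, let $\tilde\rho:=\rho$ and $\tilde\theta:=\theta$. On any other edge, let $\tilde\theta$ be the affine interpolation of $\psi$, and let $\tilde\rho:=\rho^{[d]}$. Here $d$ is the distance from the outer endpoints of that edge, and $d:=s$ if there are none. At an outer vertex, $(\tilde\rho,\tilde\theta)=(\rho,\theta)$. At any other vertex, $(\tilde\rho,\tilde\theta)=(0,\psi)$. So both functions are continuous, and we set $\tilde v:=(1+\tilde\rho)e^{i\tilde\theta}$. Let
$$I(a):=\int_a|\tilde\theta'|^2+|\tilde\rho'|^2+|\tilde\rho|^m .$$
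If $a$ has no outer endpoint, then $I(a)=|\delta_a\psi|^2/s$. In all other cases, \eqref{LIFT} and \eqref{BAR} give
$$I(a)\le\frac{|\delta_a\psi|^2}s+C\int_ae(v)+Cs^{-1-2\beta}.$$

\emph{Faces of dimension two.} Let $F$ be a $2$-face which is not outer, with center $c$. Write its points as $x=c+t(y-c)$, with $y\in\partial F$ and $t\in[0,1]$. Let $\bar\theta$ be the mean of $\tilde\theta$ on $\partial F$, and set
$$\theta_F(x):=\bar\theta+t\big(\tilde\theta(y)-\bar\theta\big),\qquad\rho_F(x):=\tilde\rho(y),\qquad d(x):={\rm dist}(x,\partial F)=\frac{(1-t)s}2 .$$
We define $\tilde v:=(1+\rho_F^{[d]})e^{i\theta_F}$ on $F$. This has the required trace. The function $\rho_F^{[d]}$ vanishes for $t\le1/2$, so the singularity of $\rho_F$ at $c$ plays no role. By \eqref{BAR} and the Poincar\'e inequality on $\partial F$,
\begin{equation}\label{TWO}
\int_Fe(\tilde v)\le Cs\sum_{a\subset\partial F}I(a)+Cs^{-2\beta}.
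\end{equation}

\emph{Faces of dimension $k\ge3$.} If such a face $F$ is not outer, then $\tilde v$ is already defined on $\partial F$. It belongs to $W^{1,2}(\partial F)$, because the traces match by construction and by Lemma~\ref{GRID}(a). We extend it by $\tilde v(c+t(y-c)):=\tilde v(y)$. Since $\int_0^1t^{k-3}\,dt<+\infty$, the extension is in $W^{1,2}(F)$, and
$$\int_Fe(\tilde v)\le Cs\int_{\partial F}e(\tilde v).$$

Only the cells of $\cU$ that lie in $\partial\cU$ have outer faces. Summing the above estimates, we find that $\cF(\tilde v,U)$ is bounded by the right-hand side of \eqref{COMPE}.

The map $\tilde v$ is in $W^{1,2}$ and equals $v$ on the cells not in $\cU$. Thus $\tilde v\circ\Phi^{-1}$, extended by $u$, is a competitor in every small open neighborhood of the compact set $\Phi(U)$. Shrinking these neighborhoods to $\Phi(U)$, we obtain from the $Q$-minimality that
$$\cF(u,\Phi(U))\le C\,\cF(\tilde v\circ\Phi^{-1},\Phi(U))\le C\,\cF(\tilde v,U). \qedhere$$
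\end{proof}

\subsection{Decay of the energy}
We use De Giorgi's theorem for scalar quasiminima, due to Giaquinta and Giusti \cite{GG} (see also \cite{KS}). Let $P:=(-1,1)^n$, and suppose that a real function $\varphi\in W^{1,2}(P)$ satisfies
\begin{equation}\label{QD}
\int_A|\nabla\varphi|^2\le Q'\int_A|\nabla(\varphi+g)|^2\qquad\text{for all open }A\Subset P\text{ and }g\in W^{1,2}_0(A).
\end{equation}
Then the interior H\"older estimate and Caccioppoli's inequality provide $\gamma_0,C_0>0$, depending only on $n$ and $Q'$, such that
\begin{equation}\label{DG}
\int_{B_t}|\nabla\varphi|^2\le C_0\,t^{n-2+\gamma_0}\int_P|\nabla\varphi|^2\qquad\text{for }t\le\tfrac14 .
\end{equation}

\begin{proposition}\label{STEP}
There are structural $\tau\in(0,1)$, $L\ge2$ and $C_1>0$ such that, if $u$ admits a vortex-free $\Phi$ for this $L$, then
\begin{equation}\label{STEPE}
D(\tau R)\le\tfrac12D(R)+C_1R^{-2\beta}.
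\end{equation}
\end{proposition}

\begin{proof}
We fix $\tau\le1/(32\sqrt n)$ at the end. The constants $C$ below depend neither on $\tau$ nor on $L$. Put $T:=L^ns^{n-2-2\beta}=C_LR^{n-2-2\beta}$. It suffices to find $L$ for which the existence of a vortex-free $\Phi$ always implies
$$\cF(u,B_{\tau R})\le\tfrac12\tau^{n-2}G+LT .$$
Suppose that for every $L$ there is a counterexample $u_L$. We omit the index $L$ from the associated $R$, $\ell$, $s$, $G$, $T$, $\Phi$ and $\theta$. Note that $G>0$ and $T/G\le1/L$.

\emph{Step 1: the limit phase.} We rescale space by $\ell$, so that the cells have side $h:=1/L$ and fill $\overline P$. We keep the same names for the rescaled cells. Define probability measures on $B_{4\sqrt n}$ by
$$\mu_L(A):=\cF(u_L,\ell A)/G .$$
Let $\varphi_L$ be the piecewise multilinear function with vertex values
\begin{equation}\label{NORM}
\varphi_L(p):=\Big(\frac{\ell^{n-2}}G\Big)^{1/2}\big(\theta(\ell p)-c_L\big),
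\end{equation}
where $c_L$ is chosen so that $\varphi_L$ has mean zero in $P$. By \eqref{LIFT}, $|\delta_a\theta|^2\le Cs\int_ae(v)$. Hence Lemma~\ref{GRID}(b) gives, for each cell $q$,
\begin{equation}\label{CELL}
\int_q|\nabla\varphi_L|^2\le Ch^{n-2}\sum_{a\subset q}|\delta_a\varphi_L|^2\le C\,\frac{\hat\cF(q)}G\le C\mu_L(3q).
\end{equation}
Along a subsequence, $\mu_L\to\mu$ weakly as measures, and $\varphi_L\to\varphi$ weakly in $W^{1,2}(P)$ and strongly in $L^2(P)$. By \eqref{CELL} and lower semicontinuity, $\int_K|\nabla\varphi|^2\le C\mu(K)$ for every compact $K\subset P$. So
\begin{equation}\label{BELOW}
|\nabla\varphi|^2\,dx\le C\mu\qquad\text{in }P .
\end{equation}

\emph{Step 2: comparison in the limit.} We claim that
\begin{equation}\label{ABOVE}
\mu(A)\le C\int_A|\nabla(\varphi+g)|^2\qquad\text{for all open }A\Subset P\text{ and }g\in W^{1,2}_0(A).
\end{equation}
By density, we may take $g\in C_c^\infty(A)$. Let $K\subset A$ be a compact set containing the support of $g$. Let $\zeta\in C_c^\infty(A,[0,1])$ be equal to $1$ near $K$. Choose an open set $A'$ with ${\rm supp}\,\zeta\subset A'\Subset A$, and let $f\in C^\infty(\R^n)$.

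We apply Lemma~\ref{COMP} to the family $\cU$ of cells contained in $A'$. We take for $\psi$ the vertex function which corresponds, under the normalization \eqref{NORM}, to
$$\psi_L:=(1-\zeta)\varphi_L+\zeta f .$$
For large $L$ the following three facts hold. First, $\zeta$ vanishes on the cells of $\partial\cU$ and outside $U$, so $\psi$ is admissible. Second, the rescaled set $\Phi(U)$ contains a fixed open neighborhood of $K$. Third, there is a fixed compact set $H\subset A\setminus K$ which contains $3q$ for every $q\in\cU$ on which $\zeta\not\equiv1$.

Along an edge $a$ from $p$ to $p'$,
$$\delta_a\psi_L=(1-\zeta(p))\,\delta_a\varphi_L+\zeta(p)\,\delta_af+(\delta_a\zeta)\,(f-\varphi_L)(p').$$
The first and third terms vanish on the cells where $\zeta\equiv1$. We estimate the first by \eqref{CELL}. For the third we use that, for a multilinear function on a cell, the square of the $L^2$ norm is comparable to $h^n$ times the sum of the squares of the vertex values. Since the multilinear interpolations of $f$ converge uniformly to $f$, we obtain
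$$\limsup_{L\to+\infty}\ h^{n-2}\sum_{a\subset U}|\delta_a\psi_L|^2\le C\Big(\mu(H)+\int_A|\nabla f|^2+\|\nabla\zeta\|^2_\infty\int_H|f-\varphi|^2\Big).$$
Moreover, $\sum_{q\in\partial\cU}\hat\cF(q)\le CG\mu_L(H)$ and $T/G\to0$. Dividing \eqref{COMPE} by $G$ and passing to the limit,
$$\mu(K)\le C\Big(\mu(A\setminus K)+\int_A|\nabla f|^2+\|\nabla\zeta\|^2_\infty\int_{A\setminus K}|f-\varphi|^2\Big).$$
Now let $f\to\varphi+g$ in $W^{1,2}(P)$. The last integral tends to zero, because $g=0$ outside $K$. Letting $K$ increase to $A$ proves \eqref{ABOVE}.

\emph{Step 3: conclusion.} By \eqref{BELOW} and \eqref{ABOVE}, $\varphi$ satisfies \eqref{QD} with a structural $Q'$, and $\int_P|\nabla\varphi|^2\le C$. We use \eqref{ABOVE} with $g=0$, and then \eqref{DG}, to get
$$\tfrac12\tau^{n-2}\le\limsup_{L\to+\infty}\mu_L(B_{4\sqrt n\,\tau})\le\mu(B_{8\sqrt n\,\tau})\le C\int_{B_{8\sqrt n\,\tau}}|\nabla\varphi|^2\le C\tau^{n-2+\gamma_0}.$$
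This is a contradiction if $\tau$ is a small structural constant.
\end{proof}

\subsection{Iteration}
Let $\tau$, $L$ and $C_1$ be as in Proposition~\ref{STEP}. Suppose that
\begin{equation}\label{SMALL}
R\ge R_0\qquad\text{and}\qquad D(R)\le\eta\log R,
\end{equation}
and take a good $\Phi$. Every $2$-face $F$ satisfies
$$\int_Fe(v)+s\int_{\partial F}e(v)\le C_*s^{2-n}G\le C_L\,\eta\log R .$$
We fix $\eta$ small and then $R_0$ large, so that $s\ge s_0$ and the last quantity is at most $(\log s)/50$. By Lemma~\ref{DEG}, $\Phi$ is vortex-free, and so \eqref{STEPE} holds. After enlarging $R_0$, we also have
$$D(\tau R)\le\tfrac\eta2\log R+C_1R^{-2\beta}\le\eta\log(\tau R).$$
Hence we can repeat the argument at the radii $R_k:=\tau^kR$, as long as $R_k\ge R_0$. Up to and including the first $k$ with $R_k<R_0$, we obtain
$$D(R_k)\le2^{-k}D(R)+C_1\sum_{i<k}2^{-(k-1-i)}R_i^{-2\beta}\le\Big(\frac{R_k}R\Big)^\gamma D(R)+2C_1R_k^{-2\beta},$$
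where $\tau^\gamma=1/2$. For every $r\in[1,R]$, one of these radii lies between $r$ and $Cr$. This proves \eqref{DEC}. If $R<R_0$, then \eqref{DEC} is immediate.

To prove (ii), suppose that \eqref{LOW} fails. Then \eqref{DEC} gives, for all $r\in[1,R]$,
$$c_o\le\cE_{B_r}(u)\le C\eta\,r^{n-2+\gamma}R^{-\gamma}\log R+Cr^{n-2-2\beta}.$$
By \eqref{SUB}, we can fix $r$, depending on $c_o$, so that the last term is less than $c_o/2$. The first term is less than $c_o/2$ for all large $R$, a contradiction.\hfill$\Box$

\section{Proof of Corollary~\ref{LIOU}}\label{S3}

If $u$ is not a constant of modulus one, it has positive energy in some ball $B_1(x_0)$. For large $R$, Theorem~\ref{DENS}(ii) gives
$$\cE_{B_{R+|x_0|}}(u)\ge\cE_{B_R(x_0)}(u)>\eta R^{n-2}\log R .$$
So the lower limit in the statement is at least $\eta$, contrary to the assumption.\hfill$\Box$

\section{Proof of Corollary~\ref{HAUS}}\label{S4}

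Here $\eta$, $\gamma$, $\tau$ and $L$ are the constants obtained for $\cF$ in Section~\ref{S2}. Along a subsequence, the measures
$$\mu_\e:=|\log\e|^{-1}\big(|\nabla u_\e|^2+\e^{-2}W(u_\e)\big)\,dx$$
converge weakly to a finite measure $\mu$ in $\Omega$. For any $x$, the map $y\mapsto u_\e(x+\e y)$ is a $(Q\Lambda/\lambda)$-minimum of $\cF$, and for this map
\begin{equation}\label{SCALE}
D(r/\e)=r^{2-n}\,|\log\e|\,\mu_\e(B_r(x)).
\end{equation}

\subsection{The limit vorticity}
For $\Theta\in(0,1)$, let $u_\e^\Theta:=u_\e/\max\{|u_\e|,\Theta\}$. With the notation $u\wedge du:=u^1du^2-u^2du^1$, we have
$$\big|u_\e\wedge du_\e-u_\e^\Theta\wedge du_\e^\Theta\big|\le C_\Theta\,\big|1-|u_\e|^2\big|\,|\nabla u_\e| .$$
By the energy bound, the integral of the right-hand side is $O\big((\e^2|\log\e|)^{1/m}|\log\e|^{1/2}\big)$. Since $d(u\wedge du)=2Ju$, it follows that $Ju_\e-Ju_\e^\Theta\to0$ in the sense of distributions.

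Let $w_\e:=u_\e/\max\{|u_\e|,1/2\}$. Then $|\nabla w_\e|\le2|\nabla u_\e|$ and $(1-|w_\e|^2)^2\le CW(u_\e)$. So the usual Ginzburg--Landau energy of $w_\e$ is $O(|\log\e|)$. For such maps, the compactness theorem of Alberti, Baldo and Orlandi \cite[Theorem 1.1]{ABO} provides a subsequence along which $Jw_\e\to\pi M$ in the flat norm. Here $M$ is an integer rectifiable current of finite mass without boundary in $\Omega$. The lower bound in the same theorem, applied in balls, gives $|M|\le C\mu$.

Set $\alpha_\e:=w_\e\wedge dw_\e$, and view $M$ as a $2$-form with measure coefficients. The flat convergence gives
\begin{equation}\label{FLAT}
d\alpha_\e=2\pi M+d\omega_\e+\sigma_\e\qquad\text{in }\Omega,
\end{equation}
where $\omega_\e$ and $\sigma_\e$ are forms with measure coefficients whose total variations tend to zero.

We call $x\in\Omega$ \emph{regular} if $\mu(\overline{B_r(x)})<\eta\,(r/2)^{n-2}$ for some ball $B_r(x)\Subset\Omega$.

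\subsection{Regular points lie outside $\Sigma$}
Let $x$ and $r$ be as in this definition. By \eqref{SCALE}, for small $\e$ Theorem~\ref{DENS}(i) applies with $R=r/(2\e)$ at all centers $x'\in B_{r/2}(x)$. For each fixed $t\ge1$, it gives
$$\limsup_{\e\to0}\ \sup_{x'\in B_{r/2}(x)}\ \e^{2-n}\cE^\e_{B_\e(x')}(u_\e)\le Ct^{n-2-2\beta}.$$
Letting $t\to+\infty$, we see that the limit in \eqref{CLEAR} vanishes on $B_{r/2}(x)$.

Next we use \eqref{DEC} at the radius $t/\e$, with $t\le r/2$, and divide by $\e^{2-n}|\log\e|$. In the limit,
$$\mu(B_t(x'))\le C\,(t/r)^{n-2+\gamma}\mu(\Omega).$$
So $|M|$ has zero $(n-2)$-density at every point of $B_{r/2}(x)$. A rectifiable measure has positive density almost everywhere. Hence $M=0$ in this ball, and $x\notin\Sigma$.

\subsection{Points of zero density are regular}
Suppose that $r^{2-n}|M|(B_r(x))\to0$ as $r\to0$. Fix a small $r$. We use the random grid of Section~\ref{S2} for $y\mapsto u_\e(x+\e y)$ in $B_{r/\e}$, written in the original variables. Its mesh is then $s=r/(4\sqrt nL)$.

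Let $F$ be a $2$-face. We mollify \eqref{FLAT}, apply Stokes' theorem on $\Phi(F)$, and take expectations using \eqref{EXP}. We then remove the mollification, using \eqref{EXP} on the edges and the convergence of the mollifications of $\alpha_\e$ in $L^1_{\rm loc}$. The result is
$$\EE\,\Big|\int_{\Phi(\partial F)}\alpha_\e\Big|\le Cs^{2-n}\big(|M|(B_r(x))+|\sigma_\e|(\Omega)\big)+Cs^{1-n}|\omega_\e|(\Omega).$$
So the probability that one of these integrals has modulus at least $2\pi$ is at most
$$C_L\,r^{2-n}|M|(B_r(x))+o(1)\qquad\text{as }\e\to0 .$$
For small $r$, and then small $\e$, this is less than $p_L$. By Lemma~\ref{GRID}, there is a good $\Phi$ for which all these integrals have modulus less than $2\pi$.

In the variable $y$, each edge carries energy $O(\e|\log\e|)$, with a constant depending on $r$. By \eqref{SEG}, $||v|-1|<1/2$ on the edges for small $\e$. Each of the above integrals is then $2\pi$ times the degree of $v$ on $\partial F$. So all the degrees vanish, and $\Phi$ is vortex-free.

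We apply Proposition~\ref{STEP}, divide by $|\log\e|$ and use \eqref{SCALE}. For every small $r$, this gives
$$(\tau r)^{2-n}\mu(B_{\tau r}(x))\le\tfrac12\,r^{2-n}\mu\big(\overline{B_r(x)}\big).$$
Choose $r$ such that $\mu(\partial B_{\tau^kr}(x))=0$ for all $k\ge0$. Iterating the last inequality, we find that $x$ is regular.

\subsection{Conclusion}
Points outside $\Sigma$ have zero density, so the regular points are exactly those of $\Omega\setminus\Sigma$. A finite covering of $H$ now proves \eqref{CLEAR}.

We have also shown that $|M|$ has positive upper $(n-2)$-density at every point of $\Sigma$. This density vanishes $\cH^{n-2}$-almost everywhere outside the rectifiable set carrying $M$. Thus $\Sigma$ is rectifiable and $\cH^{n-2}(\Sigma)\le|M|(\Omega)$.

Finally, assume \eqref{CORE}. By \eqref{CLEAR}, $|u_\e|\to1$ locally uniformly in $\Omega\setminus\Sigma$. So, within any compact subset of $\Omega$, the set $\{|u_\e|\le\Theta\}$ eventually lies in any given neighborhood of $\Sigma$.

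Conversely, suppose that $|u_\e|>\Theta$ in a ball along a subsequence. Then $|u_\e^\Theta|=1$ and $Ju_\e^\Theta=0$ in that ball, so $M$ vanishes there. Hence every ball centered on $\Sigma$ meets $\{|u_\e|\le\Theta\}$ for all small $\e$. Covering a compact part of $\Sigma$ by finitely many small balls completes the proof.\hfill$\Box$

\section{Proof of Theorem~\ref{MANI}}\label{S5}

Constants may now depend on $\cN$ and $W$. Let $\cN_\delta$ be a closed tubular neighborhood of $\cN$, of radius $\delta\le1/2$, in which $W$ is comparable to ${\rm dist}(\cdot,\cN)^m$. Let $\Pi:\cN_\delta\to\cN$ be the nearest point projection. Let $\varpi:\tilde\cN\to\cN$ be the Riemannian universal cover, which is compact by assumption.

\subsection{The grid and the competitors}
Lemma~\ref{GRID} does not depend on the target. The argument for \eqref{SEG} shows that $v$ takes values in $\cN_\delta$ on any segment of length at least $1$ and small energy.

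In Lemma~\ref{DEG}, we replace ``has degree zero'' by ``is contractible in $\cN_\delta$''. If the loops on all the rectangles are contractible, then so is the loop on $\partial F$. Loops that are not contractible in $\cN_\delta$ have length at least some $a_0>0$. We repeat the proof with the threshold $a_0/(12t)$ in place of $1/(4t)$. For large $s$, it shows that a non-contractible loop on $\partial F$ forces $X\ge a_0^2(\log s)/432$.

Consequently, for each $L$ there are $\eta_L$ and $R_L$ with the following property. If $R\ge R_L$ and $D(R)\le\eta_L\log R$, then for a good $\Phi$ we can write, on the union of the edges,
$$v=\varpi(\theta)+\rho,\qquad \rho:=v-\Pi(v),\qquad |\theta'|^2+|\rho'|^2+|\rho|^m\le Ce(v),$$
with $\theta$ continuous and valued in $\tilde\cN$.

Lemma~\ref{COMP} then holds for $\psi$ valued in $\tilde\cN$, with $|\delta_a\psi|$ the geodesic distance between the two endpoint values. To see this, we use $\varpi(\tilde\theta)+\tilde\rho$ in place of $(1+\tilde\rho)e^{i\tilde\theta}$. Since $W(\varpi(\tilde\theta)+\tilde\rho)\le C|\tilde\rho|^m$, and \eqref{BAR} is valid for vector-valued $\rho$, only two further changes are needed. On edges that are not outer, $\tilde\theta$ is a minimizing geodesic of constant speed. On $2$-faces that are not outer, $\theta_F\in W^{1,2}(F,\tilde\cN)$ is an extension of $\tilde\theta$ with
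$$\int_F|\nabla\theta_F|^2\le Cs\int_{\partial F}|\tilde\theta'|^2,$$
so that \eqref{TWO} still holds. Such an extension exists by the theorem of Hardt and Lin \cite[Theorem 6.2]{HL}. It states that a boundary datum valued in a compact simply connected manifold has an extension into that manifold whose Dirichlet integral is at most a constant times that of its Euclidean harmonic extension.

For $L/2\le i\le L-1$, let $\cU_i$ consist of the cells in $[-is,is]^n$. The families $\partial\cU_i$ are disjoint, so one of them satisfies $\sum_{q\in\partial\cU_i}\hat\cF(q)\le CG/L$. We apply \eqref{COMPE} to it, with $\psi$ constant on the vertices that are not outer. Each $|\delta_a\psi|$ is at most the diameter of $\tilde\cN$, and $\Phi(U)$ contains $B_{\tau R}$, where now $\tau:=1/(16\sqrt n)$. Thus $D(\tau R)\le(C/L)D(R)+C_L$.

Write $D(x,r):=r^{2-n}\cF(u,B_r(x))$. We have proved that for each $\sigma\in(0,1/2]$ there are $\eta_\sigma\in(0,1)$, $R_\sigma$ and $C_\sigma$ such that, for balls $B_r(x)\subset B_R$,
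\begin{equation}\label{ABS}
D(x,\tau r)\le\sigma D(x,r)+C_\sigma\qquad\text{if }r\ge R_\sigma\text{ and }D(x,r)\le\eta_\sigma\log r .
\end{equation}

\subsection{Absorption}
Let $J=J(n)$ be such that any ball of radius $r$ is covered by $J$ balls of radius $\tau r/2$ centered in it. Fix $\sigma:=1/(2J)$. We may assume that $R$ is large, since otherwise the conclusion follows from the hypothesis.

For $x\in B_{3R/4}$ we have $D(x,R/4)\le C\eta\log R$. If $\eta$ is small, we can iterate \eqref{ABS} from the radius $R/4$ down to $\sqrt R$. We get
\begin{equation}\label{APR}
D(x,r)\le C(\eta\log R+C_\sigma)\le\tfrac12\eta_\sigma\log R\le\eta_\sigma\log r\qquad\text{for }r\in[\sqrt R,R/4].
\end{equation}
So \eqref{ABS} applies to all these balls. Let $r_k:=2^{-k}R/8$ and
$$X_k:=\sup\big\{D(x,r_k):\ |x|\le3R/4-2r_k\big\}.$$
We cover each such ball $B_{r_k}(x)$ by $J$ balls $B_{\tau r_{k+1}}(x')$. Their centers satisfy $|x'|\le3R/4-2r_{k+1}$. As long as $r_{k+1}\ge\sqrt R$, \eqref{ABS} gives
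$$X_k\le J(\sigma X_{k+1}+C_\sigma)=\tfrac12X_{k+1}+JC_\sigma .$$
Let $k$ be the last index with $r_k\ge\sqrt R$. Then $2^{-k}\le16R^{-1/2}$, and $X_k\le\log R$ by \eqref{APR}. Hence
$$X_0\le16R^{-1/2}\log R+2JC_\sigma\le C .$$
Covering $B_{R/2}$ by a fixed number of balls of radius $R/8$ centered in it completes the proof.\hfill$\Box$

\begin{thebibliography}{CFW}

\bibitem[ABO]{ABO} G. Alberti, S. Baldo and G. Orlandi, \emph{Variational convergence for functionals of Ginzburg--Landau type}, Indiana Univ. Math. J. 54 (2005), 1411--1472.

\bibitem[AS]{AS} N. Alon and J. H. Spencer, \emph{The probabilistic method}, 3rd ed., Wiley, 2008.

\bibitem[BBO]{BBO} F. Bethuel, H. Brezis and G. Orlandi, \emph{Asymptotics for the Ginzburg--Landau equation in arbitrary dimensions}, J. Funct. Anal. 186 (2001), 432--520.

\bibitem[CC]{CC} L. A. Caffarelli and A. C\'ordoba, \emph{Uniform convergence of a singular perturbation problem}, Comm. Pure Appl. Math. 48 (1995), 1--12.

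\bibitem[Can]{Can} G. Canevari, \emph{Line defects in the small elastic constant limit of a three-dimensional Landau--de Gennes model}, Arch. Ration. Mech. Anal. 223 (2017), 591--676.

\bibitem[CFW]{CFW} G. Canevari, H. Fu and W. Wang, \emph{Asymptotics of minimizers for Ginzburg--Landau-type functionals in high dimensions}, arXiv:2605.04442.

\bibitem[CL]{CL} A. Contreras and X. Lamy, \emph{Singular perturbation of manifold-valued maps with anisotropic energy}, Anal. PDE 15 (2022), 1531--1560.

\bibitem[DRY]{DRY} M. D\'iaz-Vera, C. Rom\'an and K. Yamamoto, \emph{Clearing-out for the pinned three-dimensional Ginzburg--Landau model}, arXiv:2611.37912.

\bibitem[DFV]{DFV} S. Dipierro, A. Farina and E. Valdinoci, \emph{Density estimates for degenerate double-well potentials}, SIAM J. Math. Anal. 50 (2018), 6333--6347; arXiv:1709.08888.

\bibitem[FV]{FV} A. Farina and E. Valdinoci, \emph{Geometry of quasiminimal phase transitions}, Calc. Var. Partial Differential Equations 33 (2008), 1--35.

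\bibitem[GG]{GG} M. Giaquinta and E. Giusti, \emph{Quasi-minima}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 79--107.

\bibitem[HL]{HL} R. Hardt and F.-H. Lin, \emph{Mappings minimizing the $L^p$ norm of the gradient}, Comm. Pure Appl. Math. 40 (1987), 555--588.

\bibitem[J]{J} R. L. Jerrard, \emph{Lower bounds for generalized Ginzburg--Landau functionals}, SIAM J. Math. Anal. 30 (1999), 721--746.

\bibitem[JS]{JS} R. L. Jerrard and H. M. Soner, \emph{The Jacobian and the Ginzburg--Landau energy}, Calc. Var. Partial Differential Equations 14 (2002), 151--191.

\bibitem[KS]{KS} J. Kinnunen and N. Shanmugalingam, \emph{Regularity of quasi-minimizers on metric spaces}, Manuscripta Math. 105 (2001), 401--423.

\bibitem[LM]{LM} L. Lassoued and P. Mironescu, \emph{Ginzburg--Landau type energy with discontinuous constraint}, J. Anal. Math. 77 (1999), 1--26.

\bibitem[LR]{LR} F.-H. Lin and T. Rivi\`ere, \emph{Complex Ginzburg--Landau equations in high dimensions and codimension two area minimizing currents}, J. Eur. Math. Soc. 1 (1999), 237--311.

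\bibitem[Lu]{Lu} S. Luckhaus, \emph{Partial H\"older continuity for minima of certain energies among maps into a Riemannian manifold}, Indiana Univ. Math. J. 37 (1988), 349--367.

\bibitem[R]{R} T. Rivi\`ere, \emph{Line vortices in the $U(1)$-Higgs model}, ESAIM Control Optim. Calc. Var. 1 (1996), 77--167.

\bibitem[S]{S} E. Sandier, \emph{Lower bounds for the energy of unit vector fields and applications}, J. Funct. Anal. 152 (1998), 379--403.

\bibitem[SS]{SS} E. Sandier and I. Shafrir, \emph{Small energy Ginzburg--Landau minimizers in $\R^3$}, J. Funct. Anal. 272 (2017), 3946--3964.

\bibitem[SZ]{SZ} O. Savin and C. Zhang, \emph{Density estimates for Ginzburg--Landau energies with degenerate double-well potentials}, arXiv:2506.17000.

\end{thebibliography}

\end{document}
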